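# Elementary Functions and the Fundamental Lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a reductive group over $k[[\pi]]$, where $k$ is a finite field whose characteristic exceeds twice the Coxeter number of $G$. We deduce the endoscopic fundamental lemma for the whole spherical Hecke algebra of $G$ from Ngô's theorem on Lie algebras, by a short argument that stays in positive characteristic.

## 1. Introduction

We give a short proof of the following theorem of Wang [Wa24]. The notation is explained in §2, where the statement reappears as Theorem 2.5.

**Theorem 1.1.** *Let $k=\mathbb F_q$ have characteristic $p$, and put $\mathcal O=k[[\pi]]$ and $F=k((\pi))$. Let $G$ be a reductive group scheme over $\mathcal O$ with Coxeter number $h<p/2$. Let $H$ be the group attached to an endoscopic datum over $\mathcal O$, with semisimple element $\kappa$ and $L$-embedding $\xi$. Then*
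$$\Delta_0(\gamma_H,\gamma)\,\mathbf O^\kappa_\gamma(f)=\mathbf{SO}_{\gamma_H}(b_\xi f)$$
*for every $f$ in the spherical Hecke algebra of $G$ and all matching strongly regular semisimple elements $\gamma_H\in H(F)$ and $\gamma\in G(F)$.*

For Lie algebras there is only one function to consider, and the corresponding identity is Ngô's theorem [Ng10]. Two routes to Theorem 1.1 are known.

The first passes through characteristic zero. Waldspurger carries Ngô's identity to $p$-adic fields [Wal06], and then to the unit element of the Hecke algebra [Wal08], using the descent theorem of Langlands and Shelstad [LS90]. Hales [Ha95] extends it to the whole algebra by spectral methods; see also [LMW15]. One returns to characteristic $p$ by motivic integration if $p$ is large [CCH19], or for every $p$ by the close-field method of Bartling and Ito [BI26].

The second route is Wang's. It rebuilds Ngô's proof for multiplicative Hitchin fibrations.

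We go from Ngô's identity to Theorem 1.1 directly. That identity is the one deep result we quote, and we do not reprove it. We use none of the other results just listed. In particular, there is no change of characteristic, no analysis of tempered representations and no new moduli space. Unlike [BI26], we say nothing about $p\le 2h$.

**1.2. The unit element.** As in [Ha93] and [Wal08], the topological Jordan decomposition reduces the unit element to Lie algebras of centralizers. The delicate point is that a certain transfer factor equals $1$. This is usually extracted from [LS90] and [Ko99].

We instead spread the torus over $\mathbb P^1$ so that every other inertia group acts through at most one reflection. At such places the factor can be computed by hand, and the product formula gives the remaining value. Product formulas are also used to pass between places in [LS90].

**1.3. A density theorem.** The plan for the rest of the Hecke algebra comes from Clozel [Cl90], Labesse [La90] and Hales [Ha95]. A simple trace formula turns a failure of the theorem into a nonzero linear form that kills an ideal of finite codimension. What we add is Theorem 4.1, which rules out such a form at once: unless $H$ is a torus, every spherical function is congruent, modulo any such ideal, to one for which both sides of Theorem 1.1 vanish on elliptic elements.

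For example, an elliptic element of $\mathrm{PGL}_2(F)$ moves $cq^n$ vertices of the tree through a distance $2n$, where $c$ is independent of $n\ge1$. Hence the Hecke operators $T_{2n+2}-qT_{2n}$ have vanishing elliptic orbital integrals.

In general we exchange functions like Labesse's elementary functions for spherical ones by an identity in the Iwahori–Hecke algebra (Lemma 4.3). This identity is an algebraic form of Kato's criterion for the spherical vector to be cyclic [Ka81]. It takes the place of the irreducibility of unitary unramified principal series of adjoint groups, used in [Ha95]. The exceptional role of tori is already visible in [LMW15].

**1.4. Structure of this paper.** Section 2 fixes notation. Section 3 treats the unit element, and Section 4, which is independent of it, proves the density theorem. Section 5 contains the global argument, and Section 6 concludes. Appendix A recalls the definition of the transfer factor.

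## 2. Orbital Integrals and Endoscopic Transfer

In this section we state the theorem precisely and record how $\kappa$-orbital integrals behave under the adjoint group.

**2.1.** A reductive group scheme over $\mathcal O$ is constant. We regard $G$ as a pinned $k$-group, with Borel pair $(B_0,T_0)$, roots $\Phi$ and Weyl group $W$. The group $K=G(\mathcal O)$ has volume $1$, and similarly for other groups.

The hypothesis $p>2h$ passes to Levi subgroups, endoscopic groups and connected centralizers of semisimple elements. It has the following standard consequences.

- The order of $W$ is prime to $p$, so maximal tori are tamely ramified.
- We have $\mathfrak g=\mathfrak z\oplus\mathfrak g^{\rm der}$, and the Killing form is nondegenerate on $\mathfrak g^{\rm der}$.
- Non-proportional roots have linearly independent differentials.
- The stabilizer in $W$ of an element of $\mathfrak t_0$ is generated by reflections [St75].

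**2.2.** Let $(\hat G,\hat B,\hat T)$ be the pinned complex dual group, on which Frobenius acts by $\sigma$. Put
$$\Lambda=X_*(T_0)^\sigma=X^*(\hat T)^\sigma,\qquad R=\mathbb C[\Lambda],\qquad Z=R^{W^\sigma}.$$
We view $e^\lambda\in R$ as the function $t\sigma\mapsto\lambda(t)$. Every semisimple class in the coset $\hat G\sigma$ meets $\hat T\sigma$, and $Z$ is the ring of $\hat G$-invariant regular functions on that coset [Bo79, §6]. We identify $Z$ with the spherical Hecke algebra by the Satake isomorphism. Class field theory is normalized in the same way here and in the transfer factor.

**2.3.** An endoscopic datum over $\mathcal O$ amounts to an element $\kappa\in\hat T$, with connected centralizer $\hat H$, together with $\sigma_H=\xi(\sigma)\in N(\hat T)\sigma$. The element $\sigma_H$ commutes with $\kappa$ and preserves a pinning of $\hat H$ with Borel subgroup $\hat B_H=\hat B\cap\hat H$. It defines a $k$-group $H$, with roots $\Phi_H=\{\alpha:\alpha^\vee(\kappa)=1\}$ and Weyl group $W_H$. The map $b=b_\xi\colon Z\to Z_H\subset R_H$ is restriction to $\hat H\sigma_H$.

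Let $n_0$ be the order of the finite group $W\rtimes\langle\sigma\rangle$ of automorphisms of the root datum. The ring $R_H$ is finite over $b(Z)$. Indeed, for $s\in\hat T\sigma_H$, the $W$-invariant functions of $s^{n_0}\sigma^{-n_0}\in\hat T$ come from $Z$, and $e^{n_0\lambda}(s)$ is a constant multiple of $\lambda(s^{n_0}\sigma^{-n_0})$.

**2.4.** Let $\mathfrak c_G$ be the strongly regular locus of $T_0/W$, and $\mathfrak c_H$ the analogous strongly $G$-regular locus for $H$. There is a finite étale map $\mathfrak c_H\to\mathfrak c_G$. Over any field containing $k$, the rational points of these varieties are the stable conjugacy classes in question, since each has a rational representative ([Ra04], or Lang's theorem over finite fields).

Let $\gamma\in G(F)$ be strongly regular semisimple with centralizer $T$. We call $\gamma$ *elliptic* if $T$ is anisotropic. A conjugate of $\gamma$ in $T_0(F^s)$ identifies the dual of $T$ with $\hat T$. The Galois group $\Gamma$ then acts on it through a *monodromy* homomorphism $\vartheta\colon\Gamma\to W\rtimes\langle\sigma\rangle$, which maps the inertia group $I_F$ into $W$.

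The conjugacy classes in the stable class of $\gamma$ are indexed by the subgroup
$$\mathfrak D_G(T)=\ker\bigl(H^1(F,T)\to H^1(F,G)\bigr).$$
If $\gamma$ is elliptic, then $H^1(F,T)$ is dual to $\hat T^\Gamma$, and $\mathfrak D_G(T)$ is the annihilator of $Z(\hat G)^\Gamma$.

For $\kappa\in\hat T^\Gamma$, put
$$\mathbf O_\gamma^\kappa(f)=\sum_{\gamma'}\langle\operatorname{inv}(\gamma,\gamma'),\kappa\rangle^{-1}\mathbf O_{\gamma'}(f),$$
and let $\mathbf{SO}=\mathbf O^1$. If $\gamma_H$ matches $\gamma$, their centralizers are identified and receive the same measure. The number
$$f^H(\gamma_H)=\Delta_0(\gamma_H,\gamma)\,\mathbf O^\kappa_\gamma(f)$$
depends only on the image of $\gamma_H$ in $\mathfrak c_H(F)$, and is locally constant there. We say that $f$ *matches* a function $f'$ on $H(F)$ if $f^H=\mathbf{SO}(f')$.

**Theorem 2.5.** *Every $f\in Z$ matches $bf$.*

**Remark 2.6.** Wang states the theorem for the trace functions $f^V$ of Satake sheaves. These are spherical functions. The signs that he builds into $f^V_{H,\xi}$ compensate for cohomological shifts, so that $f^V_{H,\xi}=b(f^V)$.

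**2.7.** Put $\tilde G=G\rtimes T_0^{\rm ad}$. Its center is a torus, so its dual group $\mathbf G$ has simply connected derived subgroup. The group $\mathbf G$ is a central extension of $\hat G$ by the torus $C$ dual to $T_0^{\rm ad}$. Let $\mathbf T$ be the preimage of $\hat T$, and let $\tilde\kappa\in\mathbf T$ lift $\kappa$. The next lemma is Kottwitz's; compare [Ko86, Proposition 7.5].

**Lemma 2.8.** *Let $\gamma$ be any strongly regular semisimple element whose monodromy fixes $\kappa$. Under conjugation by $\tilde G(F)$, the distribution $\mathbf O^\kappa_\gamma$ transforms by a character $\omega$ of $T_0^{\rm ad}(F)$. Up to inversion, its parameter is*
$$\tau\longmapsto\vartheta(\tau)(\tilde\kappa)\,\tilde\kappa^{-1}\in C.$$
*If $\vartheta(I_F)\not\subset W_H$, then $\mathbf O_\gamma^\kappa(f)=0$ for every $f$ invariant under conjugation by $T_0^{\rm ad}(\mathcal O)$.*

*Proof.* Let $\tilde T$ be the centralizer of $\gamma$ in $\tilde G$. Conjugation by $g\in\tilde G(F)$ translates $\mathfrak D_G(T)$ by the image of $g$ under the boundary map of
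$$1\to T\to\tilde T\to T_0^{\rm ad}\to1.$$
The dual boundary map sends $\kappa$ to the stated cocycle.

By Steinberg's connectedness theorem, the stabilizer of $\tilde\kappa$ in $W$ is $W_H$. So if $\vartheta(I_F)\not\subset W_H$, the cocycle is nontrivial on inertia, and $\omega$ is nontrivial on $T_0^{\rm ad}(\mathcal O)$. ∎

## 3. The Unit Element

In this section we prove the following case of Theorem 2.5.

**Theorem 3.1.** *The function $1_{G(\mathcal O)}$ matches $1_{H(\mathcal O)}$.*

Our starting point is the Lie algebra case.

**Theorem 3.2** (Ngô [Ng10, Théorème 1]). *Let $M$ be a reductive $k$-group whose Coxeter number is less than $p/2$. Let $M'$ be an unramified endoscopic group of $M$ attached to $\kappa$. Let $X$ be a regular semisimple element of the Kostant section in $\mathfrak m(F)$, and let $X'\in\mathfrak m'(F)$ match it. Then*
$$\prod_{\alpha\in\Phi_M\setminus\Phi_{M'}}|d\alpha(X)|^{1/2}\cdot\mathbf O^\kappa_X(1_{\mathfrak m(\mathcal O)})=\mathbf{SO}_{X'}(1_{\mathfrak m'(\mathcal O)}).$$

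**3.3.** We need a substitute for the logarithm that serves for $G$ and $H$ simultaneously. Define $\ell\colon T_0\to\mathfrak t_0\cap\mathfrak g^{\rm der}$ by
$$\sum_{\alpha\in\Phi}d\alpha(\ell(t))\,d\alpha=\sum_{\alpha\in\Phi}\alpha(t)\,d\alpha .$$
This makes sense because the Killing form is nondegenerate. The map $\ell$ is equivariant under $W\rtimes\langle\sigma\rangle$, so it is defined on every maximal torus of $G$ or of $H$.

The next proof adapts the quasi-logarithms of [BR85] and [KV06]. Write $\breve{\mathcal O}=\bar k[[\pi]]$ and $\breve F=\bar k((\pi))$.

**Lemma 3.4.** *Let $M$ be the connected centralizer of a semisimple element of $G(k)$ or of $H(k)$. Let $u\in M(F)$ be regular semisimple and topologically unipotent, and put $X=\ell(u)$. Then $d\alpha(X)/(\alpha(u)-1)$ is a principal unit for each root $\alpha$ of $M$. Moreover, for $m\in M(\breve F)$,*
$$m^{-1}um\in M(\breve{\mathcal O})\iff \operatorname{Ad}(m)^{-1}X\in\mathfrak m(\breve{\mathcal O}).$$

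*Proof.* The map $M\to M/Z(G)\times M/M^{\rm der}$ is finite, and $u$ has integral image in the last factor. We may therefore divide by $Z(G)$ and work over $\bar k$. Now $\ell(1)=0$ and $d\ell$ is the identity. By equivariance, $d\alpha\circ\ell$ vanishes on $\ker\alpha$. This gives the first assertion.

The sum $\sum_{\alpha\in\Phi}e^\alpha$ is the character of a virtual representation $V$ of $M$. Its trace form is nondegenerate on a Cartan subalgebra, hence on $\mathfrak m$ by invariance. Define an equivariant map $L\colon M\to\mathfrak m$ by
$$\operatorname{tr}_V(L(g)Y)=\operatorname{tr}_V(gY)\qquad(Y\in\mathfrak m).$$
It extends $\ell$. It is étale at $1$, and so by equivariance at every unipotent element.

For a maximal unipotent subgroup $U$, the map $L\colon U\to\mathfrak u$ commutes with a contracting action of $\mathbb G_m$ and is étale at $1$. It is therefore an isomorphism. By Hensel's lemma, every topologically nilpotent element of $\mathfrak m(\breve{\mathcal O})$ is $L(u')$ for some topologically unipotent $u'\in M(\breve{\mathcal O})$.

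The forward implication is now clear. Conversely, write $\operatorname{Ad}(m)^{-1}X=L(u')$ as above. Then $mu'm^{-1}$ centralizes $X$, so it lies in the maximal torus containing $u$. As $\ell$ is étale at $1$, it is injective on the topologically unipotent elements of this torus. Hence $mu'm^{-1}=u$. ∎

A bounded element has a topological Jordan decomposition $\gamma=su$, where $s$ has finite order prime to $p$ and $u$ is topologically unipotent. Both factors are limits of powers of $\gamma$. The kernel of reduction is pro-unipotent, so an element of $G(\mathcal O)$ of order prime to $p$ is $G(\mathcal O)$-conjugate to its reduction. The same holds over $\breve{\mathcal O}$.

**Lemma 3.5.** *Let $\gamma=su\in G(\mathcal O)$ be strongly regular semisimple, with $s\in G(k)$. Let $M$ be the connected centralizer of $s$. For every $\kappa\in\hat T^\Gamma$,*
$$\mathbf O^\kappa_\gamma(1_{G(\mathcal O)})=\mathbf O^\kappa_u(1_{M(\mathcal O)})=\mathbf O^\kappa_{\ell(u)}(1_{\mathfrak m(\mathcal O)}).$$
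*The same holds for $H$, with the same map $\ell$.*

*Proof.* Let $\mathcal X$ be the set of $g\in G(\breve F)/G(\breve{\mathcal O})$ with $g^{-1}\gamma g$ integral. A class in $H^1(F,T)$ is represented by some $t\in T(\breve F)$. By Lang's theorem, the corresponding orbital integral is
$$\sum_{x\in T(F)\backslash\mathcal X^{t\sigma}}\operatorname{vol}(\operatorname{Stab}x)^{-1},$$
and the sum is empty if the class is not in $\mathfrak D_G(T)$; compare [GKM04, §15]. The same description applies to the other two integrals. It therefore suffices to identify the three sets $\mathcal X$, compatibly with $T(\breve F)$ and $\sigma$.

Lemma 3.4 identifies the last two. If $g^{-1}\gamma g$ is integral, so are $g^{-1}sg$ and $g^{-1}ug$. The reduction of $g^{-1}sg$ is conjugate to $s$ over $\breve F$, hence over $\bar k$. We can thus modify $g$ by $G(\breve{\mathcal O})$ so that it centralizes $s$. Every component of the centralizer has a $\bar k$-point, so we can even take $g\in M(\breve F)$. This identifies the first two sets. ∎

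**3.6.** We begin the proof of Theorem 3.1. Both sides vanish unless $\gamma_H$ is bounded. Write $\gamma_H=su$ in its centralizer $T$, and put
$$\Phi_M=\{\alpha\in\Phi:\alpha(s)=1\},\qquad\Phi_{M'}=\Phi_M\cap\Phi_H .$$

Suppose first that $\vartheta(I_F)\not\subset W_{M'}$. Then no stable conjugate of $\gamma_H$ is integral, since otherwise $T$ would lie in an unramified group with roots $\Phi_{M'}$. If some $\gamma$ matching $\gamma_H$ is integral, we apply Lemma 3.5, and then Lemma 2.8 to $M$. In all cases both sides vanish.

Suppose now that $\vartheta(I_F)\subset W_{M'}$, and let $\tau\in\Gamma$ be a Frobenius element. By Lang's theorem, $G$ and $H$ have maximal $k$-tori on which Frobenius acts through $\vartheta(\tau)$. The element $s$ is a $k$-point of each. Let $M\subset G$ and $M'\subset H$ be its connected centralizers. Then $M'$ is an unramified endoscopic group of $M$ attached to $\kappa$.

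The element $\ell(u)$ defines $\mathcal O$-points of the adjoint quotients of $\mathfrak m$ and $\mathfrak m'$. Let $X$ and $X'$ be their lifts to the Kostant sections. They determine embeddings of $T$ in $M$ and $M'$. We take $\gamma$ and $\gamma_H$ to be the images of $su$, which are integral by Lemma 3.4.

By Lemma 3.4 again, the product in Theorem 3.2 is $\Delta_{\rm IV}(\gamma_H,\gamma)$. Lemma 3.5 and Theorem 3.2 therefore reduce Theorem 3.1 to the identity
$$(\Delta_{\rm I}\Delta_{\rm II}\Delta_{{\rm III}_2})(\gamma_H,\gamma)=1.\tag{3.1}$$
The rest of this section proves (3.1), using the notation of Appendix A.

Let $(B_M,T_M,\{e_\alpha\})$ be the $k$-pinning that defines the Kostant section of $M$. Let $e_-$ be the sum of the opposite simple root vectors. The section lies in $e_-+\mathfrak b_M$. Two elements of this affine space with the same invariants are conjugate by a unique element of the unipotent radical $U_M$ [Ri17, §3]. The next lemma is a form of the main result of [Ko99].

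**Lemma 3.7.** *Let $X$ be a regular semisimple point of the Kostant section over a field $E\supset k$. Let $y\in\mathfrak t_M(E^s)$ be conjugate to $X$, and write $\tau(y)=w_\tau^{-1}y$ for $\tau$ in the Galois group. There is $m\in M^{\rm sc}(E^s)$ such that $\operatorname{Ad}(m)y=X$ and*
$$m^{-1}\tau(m)=\prod_{\alpha>0,\ w_\tau^{-1}\alpha<0}\alpha^\vee(d\alpha(y))\cdot n_M(w_\tau),$$
*where $\alpha$ runs through $\Phi_M$ and $n_M$ is the Tits section.*

*Proof.* There are unique elements $\nu(y)\in U_M^-$ and $\mu(y)\in U_M$ with
$$\operatorname{Ad}(\nu(y))y=y+e_-,\qquad \operatorname{Ad}(\mu(y))(y+e_-)=X.$$
Put $m(y)=\mu(y)\nu(y)$. By uniqueness, $\tau(m(y))=m(\tau y)$.

Let $\alpha$ be simple and put $a=d\alpha(y)$. Then $\exp(ae_\alpha)$ carries $s_\alpha y+e_-$ to $y+e_-$, so
$$m(y)^{-1}m(s_\alpha y)=\nu(y)^{-1}\exp(ae_\alpha)\,\nu(s_\alpha y).$$
This element normalizes $T_M$ and lies in the parabolic subgroup generated by $B_M^-$ and the root group of $\alpha$. It therefore equals its projection to the Levi factor, which is
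$$\begin{pmatrix}1&0\\-a^{-1}&1\end{pmatrix}\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-a^{-1}&1\end{pmatrix}=\begin{pmatrix}0&a\\-a^{-1}&0\end{pmatrix}=\alpha^\vee(a)\,n_M(s_\alpha).$$
Now multiply along a reduced expression of $w_\tau$. ∎

**3.8.** Put $\dot F=k(\pi)$. For a place $x$, let $F_x$ be the completion and $I_x$ the inertia group. Let $v$ be the place with $F_v=F$. We keep $s$, $M$ and $M'$ fixed and let the torus vary.

Let $X'\in\mathfrak m'(F_x)$ be semisimple and regular for $M$, with centralizer $T$. Embed $T$ in $M$ as the centralizer of the matching point $X$ of the Kostant section. Choose a Borel subgroup $B\supset T$ of $G$, $\chi$-data, and $a$-data with $a_\alpha=d\alpha(X)$ for $\alpha\in\Phi_M$. Put
$$\varepsilon_x(X')=\langle\lambda_T,\kappa\rangle\cdot\prod_\alpha\chi_\alpha\Bigl(\frac{\alpha(s)-1}{a_\alpha}\Bigr)\cdot\langle\mathbf a,s\rangle,\tag{3.2}$$
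where $\alpha$ runs through the Galois orbits in $\Phi\setminus(\Phi_M\cup\Phi_H)$.

This number is independent of the choices. To see this, let $\varpi$ be a uniformizer. Take $u_n\to1$ in $T(F_x)$ such that $su_n$ is strongly regular and
$$\frac{\alpha(u_n)-1}{\varpi^{2n}d\alpha(X)}\longrightarrow1\qquad(\alpha\in\Phi_M).$$
The square $\varpi^{2n}$ contributes nothing to $\Delta_{\rm II}$. So for large $n$, the number (3.2) is the value of $\Delta_0/\Delta_{\rm IV}$ at $su_n$, which does not depend on the choices.

With tame $\chi$-data, Lemma 3.4 and A.3(2) show that the left side of (3.1) is $\varepsilon_v(X')$, for the element $X'$ of 3.6.

To compute $\lambda_T$, take $m$ as in Lemma 3.7, with $y$ chosen so that $mB_Mm^{-1}\subset B$. Choose $g\in G^{\rm sc}(\bar k)$ carrying $(B_0,T_0)$ to $(m^{-1}Bm,T_M)$, and use the element $mg$ in (A.1). The roots of $M$ cancel by Lemma 3.7, leaving
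$$\lambda_T(\tau)=m\,\eta(\tau)\,m^{-1}\prod_{\beta\notin\Phi_M,\ \beta>0,\ \tau^{-1}\beta<0}\beta^\vee(a_\beta).\tag{3.3}$$
Here $\eta(\tau)=g\,n(\omega_\tau)\,\tau(g)^{-1}n_M(w_\tau)^{-1}$ is a $\bar k$-point of the maximal torus of $G^{\rm sc}$ over $T_M$.

Thus $\varepsilon_x(X')$ depends on $X'$ only through its monodromy. In particular it is locally constant.

**Lemma 3.9.** *If $\vartheta(I_x)$ is trivial, or is generated by a reflection $s_\alpha$ with $\alpha\in\Phi_{M'}$, then $\varepsilon_x(X')=1$.*

*Proof.* We treat the second case. For the first, omit everything that involves $\alpha$.

Since inertia is normal, $s_\alpha$ commutes with the Galois action. Choose $B$ so that $\alpha$ is simple. No element of $I_x$ sends a root $\beta\ne\pm\alpha$ to $-\beta$, so $F_\beta/F_{\pm\beta}$ is unramified for such $\beta$. We may therefore take $a_\beta$ to be a unit for $\beta\notin\Phi_M$. For $\beta\notin\Phi_H$ we take $\chi_\beta$ unramified, and trivial when $F_\beta=F_{\pm\beta}$. The middle factor of (3.2) is then $1$.

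*The first factor.* The torus $T_1=T^{\rm sc}/\alpha^\vee(\mathbb G_m)$ is unramified. Since $\alpha^\vee(\kappa)=1$, pairing with $\kappa$ factors through $H^1(F_x,T_1)$. For $\tau\in I_x$, the product in (3.3) is empty and $\eta(\tau)\in\alpha^\vee(\mathbb G_m)$. So the image of $\lambda_T$ in $T_1$ is an unramified cocycle with integral values. It is a coboundary by Lang's theorem.

*The last factor.* We claim that the cochain $r$ of A.2 has the form
$$r(w)=\prod_{\beta\notin\Phi_H}\beta(c_\beta(w)),\qquad c_{s_\alpha\beta}=c_\beta,\qquad c_\beta|_{I_x}=1.\tag{3.4}$$
For each orbit, choose the representatives $w_i$ so that any two in the same double coset $\mathcal W_{\pm\beta}w_iI_x$ differ by an element of $I_x$. The gauge $\mathsf p_0$ is then $I_x$-invariant on $\Phi\setminus\Phi_H$, and so is $\mathsf p$. By its description in A.2, the cochain $s_{\mathsf p/\mathsf p_0}$ has the form (3.4).

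The value $\chi_\beta(\mathsf v(w_iww_j^{-1}))$ depends only on $w_iww_j^{-1}$ modulo $I_x$, and is $1$ if this element lies in $I_x$. For fixed $w$, it therefore depends only on the $I_x$-orbit of $w_i^{-1}\beta$, and it is $1$ for $w\in I_x$. This proves (3.4). In particular, $r$ is trivial on $I_x$ and $\alpha^\vee(r(w))=1$ for all $w$.

Let $T_2$ be the unramified torus $(\ker\alpha)^\circ$. Either $\ker\alpha=T_2$, or $\alpha$ is divisible by $2$ and $\alpha^\vee(-1)$ generates $\ker\alpha/T_2$. As $s\in\ker\alpha$, it suffices to show that $\mathbf a$ pairs trivially with the bounded elements of $T_2(F_x)$ and with $\alpha^\vee(-1)$.

For $w\in I_x$, formula (A.2) gives $\mathbf a(w)=\hat n_H(w)\hat n_G(w)^{-1}$. This lies in $\alpha(\mathbb C^\times)$, because $\alpha$ is simple for both groups. Hence the image of $\mathbf a$ in $\hat T_2=\hat T/\alpha(\mathbb C^\times)$ is unramified, which settles $T_2$.

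For $w\in\mathcal W_\alpha$, both $\hat n_H(w)$ and $\hat n_G(w)$ act trivially on the root space of the simple root $\alpha^\vee$, by [Sp98, 9.3.5]. Hence $\alpha^\vee\circ\mathbf a$ is trivial on $\mathcal W_\alpha$. But this restriction is the parameter of the character $t\mapsto\langle\mathbf a,\alpha^\vee(t/\bar t)\rangle$ of $F_\alpha^\times$. Take $t$ with $\bar t=-t$. ∎

**Proposition 3.10.** *For $X'\in\mathfrak m'(\mathcal O)$ as in 3.8, we have $\varepsilon_v(X')=1$.*

*Proof.* Let $\mathcal Z\subset\mathfrak m'$ be the locus where at least two pairs of roots of $M'$ vanish on the semisimple part. It has codimension at least $2$, since the adjoint quotient map is flat.

Let $E\in\mathfrak m'(k)$ be the differential of the sum of the positive coroots. It is regular semisimple because $p>2h$. The image of $\mathcal Z$ in $\mathfrak m'/kE$ lies in a hypersurface $Q=0$ defined over $k$.

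Let $S$ be the set of finite places $x\neq v$ whose residue field has at most $|\Phi|$ elements. Choose $X_0\in\mathfrak m'(k[\pi])$ close to $X'$ at $v$, congruent to $E$ at the places in $S$, and with $Q(X_0)\ne0$. By the Chinese remainder theorem, choose $c\in k[\pi]$ such that:

- $c$ is close to $0$ at $v$ and vanishes at the places in $S$;
- $\deg c>\deg X_0$;
- $X_1=X_0+cE$ has regular semisimple reduction at each other finite place dividing $Q(X_0)$.

The last condition can be met because the discriminant of $X_0+cE$ is a nonzero polynomial in $c$ of degree at most $|\Phi|$.

At a finite place $x\ne v$, the reduction of $X_1$ is outside $\mathcal Z$. Inertia acts through Weyl elements that fix its semisimple part, so Lemma 3.9 applies by 2.1. At infinity, $c^{-1}X_1$ reduces to $E$, so the torus is unramified. Thus $\varepsilon_x(X_1)=1$ for all $x\ne v$.

By A.3(3), each of the three factors in (3.2) has product $1$ over all places. Hence $\varepsilon_v(X')=\varepsilon_v(X_1)=1$. ∎

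This proves (3.1), and with it Theorem 3.1.

## 4. Elementary Functions

This section is local and algebraic. Let $\mathcal N\subset Z$ be the space of those $f$ for which $f^H(\gamma_H)$ and $\mathbf{SO}_{\gamma_H}(bf)$ both vanish at every elliptic $\gamma_H$.

**Theorem 4.1.** *If $H$ is not a torus, then $\mathcal N+\mathfrak a=Z$ for every ideal $\mathfrak a\subset Z$ of finite codimension.*

**4.2.** We work in the group $\tilde G$ of 2.7, with rings $\tilde R\supset R$ and $\tilde Z\supset Z$. Its lattice is $\Lambda_0\oplus\bigoplus_i\mathbb Z\varpi_i$. Here $\Lambda_0$ is the central part, and the $\varpi_i$ lift the sums of the $\sigma$-orbits of fundamental coweights. Hence
$$\tilde Z=\mathbb C[\Lambda_0][z_1,\dots,z_r],\tag{4.1}$$
where $z_i$ is the sum over the $W^\sigma$-orbit of $e^{\varpi_i}$.

Let $\hat{\mathfrak u}^-$ be the sum of the negative root spaces of $\hat G$. Define elements of $R$ by
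$$\delta(s)=\det(1-s\mid\hat{\mathfrak u}^-),\qquad D(s)=\det(1-q^{-1}s\mid\hat{\mathfrak u}^-).$$

Let $\mathcal H$ be the Hecke algebra of $\tilde G(F)$ for the standard Iwahori subgroup $I$, and put $e=1_{\tilde G(\mathcal O)}$. We use the following parts of the theory of Bernstein and Macdonald; see [Lu89], [HKP10], and [CCH19, §1] for the determinantal notation.

1. The ring $\tilde R$ is a subalgebra of $\mathcal H$, and $\tilde Z$ is the center of $\mathcal H$. For dominant $\mu$, the element $e^\mu$ is a multiple of $1_{I\mu(\pi)I}$.
2. The $\mathcal H$-module $\mathcal He=\tilde Re\simeq\tilde R$ is faithful. We have $e\mathcal He=\tilde Ze$, and $f\mapsto fe$ inverts the Satake transform.
3. Up to a nonzero constant, $e$ acts on $\tilde R$ by $\varphi\mapsto\sum_{w\in W^\sigma}w(\varphi D/\delta)$.

For a standard parabolic subgroup $P=MU$, let $J\supset I$ be the corresponding parahoric subgroup and $e_J$ its idempotent. Put $\tilde Z_M=\tilde R^{W_M^\sigma}$ and $Z_M=R^{W_M^\sigma}$. The same theory for $M$ shows that $e_J$ commutes with $\tilde Z_M$ and projects $\tilde R$ onto $\tilde Z_M$. It also shows that $\tilde Z_Me_J$ is spanned by the elements $e_Je^\mu e_J$ with $\mu$ dominant for $M$.

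**Lemma 4.3.** *We have $D\in\mathcal He\mathcal H$.*

*Proof.* Put $y_j=e^{\varpi_j}$. In $\tilde R\otimes_{\mathbb C[\Lambda_0]}\tilde R$, write
$$z_i\otimes1-1\otimes z_i=\sum_jA_{ij}\,(y_j\otimes1-1\otimes y_j),\qquad\det(A_{ij})=\sum_la_l\otimes a'_l.$$
Apply the homomorphism $a\otimes a'\mapsto a\,w(a')$.

For $w\ne1$, the resulting matrix kills the nonzero vector $(y_j-wy_j)_j$. Hence $\sum_la_l\,w(a'_l)=0$.

For $w=1$, it is the Jacobian matrix $(\partial z_i/\partial y_j)$. Its determinant times $\prod_j y_j$ is anti-invariant with highest term $\prod_j y_j$, so it is the alternating sum over the orbit of that term. By the twisted Weyl denominator formula [CCH19, §1.4], we get $\sum_la_la'_l=\delta$.

By 4.2(3), the element $\sum_la_l\,e\,a'_l$ therefore acts on $\tilde R$ as a nonzero multiple of $D$. The lemma follows because this module is faithful. ∎

**Lemma 4.4.** *Let $P\ne G$. Let $\lambda\in\Lambda$ be orthogonal to the roots of $M$ and positive on the roots of $U$. For $\varphi\in Z_M$ and all large $n$, the support of $e^{n\lambda}\varphi\,e_J$ contains no elliptic element.*

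*Proof.* Expand $\varphi e_J$ as in 4.2. It suffices to consider $e_Je^\mu e_J$, where $\mu=\mu_0+n\lambda$ and $\mu_0$ is dominant for $M$. For large $n$, the coweight $\mu$ is dominant, so the support is $J\mu(\pi)J$. Every element of this set is conjugate to $\mu(\pi)j$ for some $j\in J$.

Let $d=\dim U$, and consider the action on $\bigwedge^d\mathfrak g$. For large $n$, the eigenvalue of $\mu(\pi)$ on the line $\bigwedge^d\mathfrak u^-$ has absolute value greater than $1$, and greater than that of every other eigenvalue. The matrix of $j$ is integral. Its diagonal entry on this line is a unit, because the reduction of $j$ preserves $\mathfrak p$.

So the trace of $\mu(\pi)j$ is not integral. On the other hand, all eigenvalues of an elliptic element are units. ∎

**4.5.** Let $\gamma\in G(F)$ match an element of $H(F)$. For $x\in\mathcal H$, put $\Theta(x)=\mathbf O^\kappa_\gamma(x|_{G(F)})$. Thus $\Theta(fe)=\mathbf O^\kappa_\gamma(f)$ for $f\in Z$.

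Since $W_H$ fixes $\tilde\kappa$, the character $\omega$ of Lemma 2.8 is unramified and independent of $\gamma$. Multiplication by $\omega$ is an automorphism of $\mathcal H$ that fixes $e$ and $e_J$. It acts on $\operatorname{Spec}\tilde R$ as translation by $\zeta^{\pm1}$, where $\zeta=\sigma_H(\tilde\kappa)\tilde\kappa^{-1}\in C$. After inverting $\omega$ if necessary, Lemma 2.8 gives
$$\Theta(xx')=\Theta(x'\,\omega(x)).\tag{4.2}$$

Let $\mathfrak j\subset\tilde Z$ be the ideal generated by the elements $\omega(f)-f$, and put $Y=\operatorname{Spec}\tilde Z/\mathfrak j$. By (4.2), we have $\Theta(\mathfrak je)=0$.

Lift $\sigma_H$ to $\mathbf G\sigma$. For $s\in\mathbf T\sigma_H$ we have $\tilde\kappa^{-1}s\tilde\kappa=\zeta s$, so the class $[s]$ lies in $Y$. In particular $Y$ is nonempty. Since $\omega$ multiplies each generator in (4.1) by a scalar, $\mathfrak j$ is generated by some of the $z_i$. Hence $Y$ is reduced and irreducible.

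Identify the parabolic subgroups of $\mathbf G$ with those of $\hat G$. Suppose $s$ normalizes a conjugate $P'=g\hat Pg^{-1}$ of the standard parabolic subgroup $\hat P$. The Levi component of $g^{-1}sg$ then defines a point $\nu(s,P')\in\operatorname{Spec}\tilde Z_M$ over $[s]$. Let $\mathcal P(P)$ be the set of conjugates of $\hat P$ that contain $\hat T$ and are normalized by $\sigma_H$.

**Lemma 4.6.** *The image of $\mathbf T\sigma_H$ is dense in $Y$. For general $s\in\mathbf T\sigma_H$, the map $\operatorname{Spec}\tilde R\to\operatorname{Spec}\tilde Z$ is étale over $[s]$. For such $s$, the map $P'\mapsto\nu(s,P')$ is a bijection from $\mathcal P(P)$ onto the set of $\omega$-fixed points of $\operatorname{Spec}\tilde Z_M$ over $[s]$.*

*Proof.* Let $S=(\mathbf T^{\sigma_H})^\circ$, and let $\mathbf H$ be the connected centralizer of $\tilde\kappa$. Since $\sigma_H$ preserves a Borel subgroup of $\mathbf H$, the centralizer of $S$ in $\mathbf H$ is $\mathbf T$. After conjugating by $\mathbf T$, we may take $s$ general in $S\sigma_H$.

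*Étaleness.* The fixed algebra $\mathfrak l$ of $s$ in $\operatorname{Lie}\mathbf G$ is reductive. As $s$ is general, $S$ centralizes $\mathfrak l$. The element $\tilde\kappa$ normalizes $\mathfrak l$, and its fixed space there is $\operatorname{Lie}S$, which is central in $\mathfrak l$. A semisimple automorphism of a nonzero semisimple Lie algebra has a nonzero fixed vector [BM55], so $\mathfrak l$ is abelian.

Conjugate $s$ to some $t\sigma\in\mathbf T\sigma$. Then $\mathfrak l$ becomes $(\operatorname{Lie}\mathbf T)^\sigma$, so $\delta(t\sigma)\ne0$. We saw in the proof of Lemma 4.3 that $\delta$ is the Jacobian. This gives étaleness, and $W^\sigma$ acts simply transitively on the fiber.

*Density.* The same conjugation carries $\tilde\kappa$ into the normalizer of $(\operatorname{Lie}\mathbf T)^\sigma$, with image $w\in W^\sigma$. Near $t\sigma$, the preimage of $Y$ in $\operatorname{Spec}\tilde R$ is the locus where $w^{-1}$ acts as translation by $\zeta$. Its dimension is that of the fixed space of $\tilde\kappa$ in $\mathfrak l$, namely $\dim S$. The map $S\sigma_H\to Y$ has finite fibers, as in 2.3. Since $Y$ is irreducible, this map is dominant.

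*Fixed points.* The Bruhat cells of $\hat G/\hat P$ stable under $t\sigma$ are indexed by $W^\sigma/W_M^\sigma$. Each contains exactly one fixed point, since $t\sigma$ fixes no vector in its tangent space. So $\nu(s,\cdot)$ is a bijection from the conjugates of $\hat P$ normalized by $s$ onto the whole fiber over $[s]$.

Under this bijection, translation by $\zeta$ corresponds to conjugation by $\tilde\kappa^{\pm1}$. The $\omega$-fixed points thus correspond to the subgroups $P'$ that contain $\tilde\kappa$. There are finitely many such $P'$, so each is normalized by $S$ and hence contains $S$. The parabolic subgroup $P'\cap\mathbf H$ of $\mathbf H$ then contains $\mathbf T$, which is the only maximal torus of $\mathbf H$ containing $S$. Hence $P'\in\mathcal P(P)$.

Conversely, every member of $\mathcal P(P)$ contains $\tilde\kappa$ and is normalized by $s$. ∎

Let $\hat{\mathfrak p}^-$ be the Lie algebra of the parabolic subgroup opposite to $\hat P$, and put
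$$D_P(s)=\det(1-q^{-1}s\mid\hat{\mathfrak p}^-).$$
This is an element of $Z_M$, and it is divisible by $D$ in $R$. Define a $Z$-linear map $E_P\colon Z_M\to R_H$ by
$$E_P(\varphi)(s)=\sum_{P'\in\mathcal P(P)}(\varphi D_P)\bigl(\nu(s,P')\bigr),\qquad s\in\hat T\sigma_H.\tag{4.3}$$

**Proposition 4.7.**

1. *If $bf=0$, then $f^H=0$.*
2. *For each $\varphi\in Z_M$ there is $f\in Z$ such that $bf=E_P(\varphi)$ and $\mathbf O^\kappa_\gamma(f)=\Theta(\varphi D_Pe_J)$ for all $\gamma$ as in 4.5.*

*Proof.* By Lemma 4.6, $\ker b\subset\mathfrak j$. This proves (1).

By Lemma 4.3, we can write $x=\varphi D_Pe_J$ as $\sum_ix_i\,e\,x'_i$. Define $\tilde f\in\tilde Z$ by
$$\tilde fe=\sum_ie\,x'_i\,\omega(x_i)\,e.$$
Then $\Theta(x)=\Theta(\tilde fe)$ by (4.2).

Let $y\in Y$. Both $\omega$ and $\mathcal H$ act on the fiber of $\mathcal He$ at $y$. The operator $\omega\circ x_iex'_i$ has rank at most one there, and its trace is the value of $e\,x'_i\,\omega(x_i)\,e$ at $y$. Hence $\tilde f(y)$ is the trace of $\omega\circ x$.

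Take $y=[s]$ with $s$ general. The image of $e_J$ is the space of functions on the fiber of $\operatorname{Spec}\tilde Z_M$ over $y$. On this space, $\varphi D_P$ acts by multiplication and $\omega$ by a permutation. The trace is therefore the sum of the values of $\varphi D_P$ at the fixed points, which is $E_P(\varphi)(s)$ by Lemma 4.6.

Finally, let $f\in Z$ be the $C$-invariant component of $\tilde f$. It has the same restriction to $\mathbf T\sigma_H$, since $E_P(\varphi)$ is $C$-invariant. The other components of $\tilde f$ are supported outside $G(F)$, so $\Theta$ kills them. ∎

*Proof of Theorem 4.1.* Let $\mathcal P$ be the set of parabolic subgroups of $\hat G$ defined by generic cocharacters of $(\hat T^{\sigma_H})^\circ$. They all have the same dimension, and they are the minimal $\sigma_H$-stable parabolic subgroups containing $\hat T$. Each meets $\hat H$ in a Borel subgroup, and is therefore proper.

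Let $P$ be a standard parabolic subgroup whose dual is conjugate to a member of $\mathcal P$. Then $\mathcal P(P)\subset\mathcal P$. Let $\lambda$ be the sum of the coroots of $U$.

*Step 1. For $\varphi\in Z_M$ and large $n$, we have $E_P(e^{n\lambda}\varphi)\in b(\mathcal N)$.*

Let $f_n$ be the function attached to $e^{n\lambda}\varphi$ by Proposition 4.7. By Lemma 4.4, $f_n^H$ vanishes on elliptic elements for large $n$.

The group $W_H^{\sigma_H}$ permutes the $\sigma_H$-stable Borel subgroups of $\hat H$ containing $\hat T$ simply transitively. Grouping the terms of (4.3) accordingly gives
$$bf_n=\sum_{P'\in\mathcal P(P),\ P'\supset\hat B_H}\ \sum_{w\in W_H^{\sigma_H}}w\bigl(c_{P'}^n\,e^{n\lambda_{P'}}\,\varphi_{P'}\,D_{B_H}\bigr).$$
Here $c_{P'}$ is a constant, $\lambda_{P'}$ is strictly dominant for $H$, and $\varphi_{P'}\in R_H$ is independent of $n$. The factor $D_{B_H}$ appears because the parabolic subgroup opposite to $P'$ contains $\hat B_H^-$.

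Each inner sum is a value of the map $E_{B_H}$ for the group $H$, regarded as its own endoscopic group with $\kappa=1$. Apply Proposition 4.7 and Lemma 4.4 to $H$. They show that the stable orbital integrals of $bf_n$ vanish on elliptic elements for large $n$. Hence $f_n\in\mathcal N$.

*Step 2. We have $E_P(Z_M)\subset b(\mathcal N+\mathfrak a)$.*

The algebra $Z_M/\mathfrak aZ_M$ is finite-dimensional, say spanned by $\varphi_1,\dots,\varphi_d$. Since $e^\lambda$ is a unit, the elements $e^{n\lambda}\varphi_i$ also span it. Take $n$ large enough that Step 1 applies to every $\varphi_i$. The claim follows because $E_P$ is $Z$-linear with image in $b(Z)$.

*Step 3. The ideals $E_P(Z_M)$ of $b(Z)$ have no common zero.*

By 2.3, any point of $\operatorname{Spec}b(Z)$ comes from some $s\in\hat T\sigma_H$. The absolute values of the eigenvalues of $s$ are described by a real cocharacter of $(\hat T^{\sigma_H})^\circ$. Choose $P'\in\mathcal P$ whose closed chamber contains this cocharacter, and let $\hat P$ be its standard conjugate.

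All eigenvalues of $s$ on the opposite parabolic subalgebra have absolute value at most $1$. So $D_P(\nu(s,P'))\ne0$. Choose $\varphi\in Z_M$ equal to $1$ at the image of $\nu(s,P')$ in $\operatorname{Spec}Z_M$, and equal to $0$ at the other points that occur in (4.3). Then $E_P(\varphi)(s)$ is a positive integer multiple of $D_P(\nu(s,P'))$, and is nonzero.

Steps 2 and 3 give $b(\mathcal N+\mathfrak a)=b(Z)$. Since $\ker b\subset\mathcal N$ by Proposition 4.7(1), the theorem follows. ∎

## 5. The Trace Formula on the Projective Line

In this section we assume that the center of $H$, and hence that of $G$, contains no nontrivial split torus. We regard both groups as constant groups over $\dot F=k(\pi)$, with adele ring $\mathbb A$. Our goal is the following statement.

**Proposition 5.1.** *Suppose $f_0\in Z$ and $f_0^H(\gamma_H)\ne\mathbf{SO}_{\gamma_H}(bf_0)$ for some elliptic $\gamma_H\in H(F)$. Then there is a linear form $\mathcal L$ on $Z$ such that:*

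1. *$\mathcal L(f_0)\ne0$;*
2. *$\mathcal L$ vanishes on an ideal of finite codimension;*
3. *$\mathcal L(f)=0$ whenever $f$ matches $bf$.*

**5.2.** Call a place *inert* if its degree is $1$ modulo $n_0$. The place $v$ is inert. The group $H$ has an anisotropic maximal $k$-torus, given by a twisted Coxeter element [Sp74, §7]. This torus stays anisotropic at every inert place.

Weak approximation holds for $H$ at any finite set of inert places. By the big cell, it suffices to check this for the maximal torus $T_H$ of its pinning. Let $A\subset T_H$ be the maximal split subtorus, and let $k'/k$ have degree $n_0$. The map $A\times\operatorname{Res}_{k'/k}T_H\to T_H$, given by the inclusion and the norm, is surjective on $F_x$-points for inert $x$. Its source is open in an affine space, so the claim follows.

The Hasse principle holds for $G$ and $H$. Indeed, a locally trivial torsor over $\dot F$ extends to $\mathbb A^1_k$. There it is constant by [RR84], and hence trivial by Lang's theorem.

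**5.3.** Let $\phi=\bigotimes_x\phi_x\in C_c^\infty(G(\mathbb A))$ have a component supported on elliptic elements. Put
$$J_G(\phi)=\sum_\gamma\operatorname{vol}\bigl(T(\dot F)\backslash T(\mathbb A)\bigr)\,\mathbf O_\gamma(\phi).$$
This is a finite sum over the elliptic conjugacy classes of $G(\dot F)$.

We stabilize it as in [Lan83]. In this section $\Gamma$ is the global Galois group. By Tate–Nakayama duality, the map $H^1(\dot F,T)\to\bigoplus_xH^1(F_x,T)$ has finite kernel $\ker^1(T)$. Its image is the annihilator of the finite group $\hat T^\Gamma$. The Hasse principle and Fourier inversion give
$$J_G(\phi)=\sum_{a\in\mathfrak c_G(\dot F)}m(T)\sum_{\kappa'\in\hat T^\Gamma}\ \prod_x\mathbf O^{\kappa'}_\gamma(\phi_x).\tag{5.1}$$
Here $\gamma\in G(\dot F)$ represents $a$, and
$$m(T)=\operatorname{vol}\bigl(T(\dot F)\backslash T(\mathbb A)\bigr)\,|\ker^1(T)|\,/\,|\hat T^\Gamma|$$
depends only on the torus.

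Call $\phi_x$ a *cusp form* if $\int_{U(F_x)}\phi_x(gug')\,du=0$ for all $g,g'$ and for the unipotent radical $U$ of every proper parabolic subgroup. Suppose that $\phi$ also has such a component. Then the kernel $\sum_{\gamma\in G(\dot F)}\phi(g^{-1}\gamma g')$ is cuspidal in $g$, and its integral over the diagonal is $J_G(\phi)$.

By Harder's theorem [MW95, I.2.9], the cuspidal automorphic functions of a given level have compact support and form a finite-dimensional space. Thus $J_G(\phi)$ is the trace of $\phi$ on this space. This is the simple trace formula of Deligne and Kazhdan.

Everything in 5.3 applies equally to $H$.

**Lemma 5.4.** *At every inert place $x$ of large degree, there are matching cusp forms $\phi_x$ and $\phi'_x$ with $\mathbf{SO}(\phi'_x)\neq0$. They can be taken to be supported on strongly $G$-regular elliptic elements with unramified centralizer.*

*Proof.* Let $T$ be the anisotropic $k$-torus of 5.2, embedded in $G$ by Lang's theorem. If the residue field $k_x$ is large, there is a strongly $G$-regular element $t\in T(k_x)$. There is also a $k_x$-linear form $\theta$ on $\mathfrak t(k_x)$ with $\theta(d\alpha^\vee)\ne0$ for all $\alpha\in\Phi$. Extend $\theta$ by zero on the root spaces.

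Let $K_n\subset G(\mathcal O_x)$ be the $n$-th congruence subgroup, and put $T_n=T(F_x)\cap K_n$. Composing $\theta$ with a nontrivial additive character gives a character $\psi$ of $K_n/K_{n+1}\simeq\mathfrak g(k_x)$. Let $\phi_x$ be supported on $tK_n$, with $\phi_x(tg)=\psi(g)$.

Under the Killing form, $\theta$ corresponds to an element with connected centralizer $T$. If $\theta$ vanished on the nilradical of a proper parabolic subalgebra defined over $k_x$, this element would lie in that subalgebra. Then $T$ would lie in a proper parabolic subgroup, which is impossible. Every parabolic subgroup over $F_x$ extends over $\mathcal O_x$, so $\psi$ is nontrivial on $U(F_x)\cap K_n$ for every $U$ as in 5.3. Hence $\phi_x$ is a cusp form.

The function $\phi_x$ is invariant under conjugation by $K_n$. By Hensel's lemma, every element of $tK_n$ is $K_n$-conjugate to an element of $tT_n$. Distinct elements of $tT_n$ are not stably conjugate, because $t$ is strongly regular. It follows that $\mathbf O_{tu}(\phi_x)=c\,\psi(u)$ for $u\in T_n$, with a constant $c>0$, and that all other orbital integrals vanish.

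Let $t_i\in H(k_x)$ represent the points of $\mathfrak c_H(k_x)$ over the class of $t$. Their centralizers are identified with $T$. Since $\mathfrak c_H\to\mathfrak c_G$ is finite étale, the stable classes matching $tu$ are exactly those of the elements $t_iu$. For large $n$, the factor $\Delta_0(t_iu,tu)$ is independent of $u\in T_n$.

Apply the same construction to each pair $(t_i,\theta)$ in $H$. A suitable linear combination of the resulting cusp forms matches $\phi_x$. ∎

**5.5.** We now choose the test functions. The conjugation map $(T\backslash G)\times T\to G$ is étale at strongly regular elements. So any locally constant, compactly supported function on the strongly regular classes is the orbital integral of a function with strongly regular support. In particular, every function with such support has a match on $H$.

Fix distinct inert places $x_1,x_2\neq v$, and take $(\phi_{x_1},\phi'_{x_1})$ from Lemma 5.4. By weak approximation and local constancy, we may assume that the element $\gamma_H$ of Proposition 5.1 lies in $H(\dot F)$, is elliptic at $x_2$, and satisfies $\mathbf{SO}_{\gamma_H}(\phi'_{x_1})\ne0$. The remaining components are as follows.

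- At $v$, take $(f,bf)$, where $f\in Z$ is variable.
- At $x\ne v,x_1,x_2$ with $\gamma_H\in H(\mathcal O_x)$, take the unit elements. They match by Theorem 3.1, and $\mathbf{SO}_{\gamma_H}(\phi'_x)>0$.
- At the finitely many other $x\ne v,x_1,x_2$, take $\phi_x$ with strongly regular support and $\phi_x^H(\gamma_H)\ne0$, together with a match $\phi'_x$. Average $\phi_x$ under $T_0^{\rm ad}(\mathcal O_x)$. This does not change $\phi_x^H$, because the character $\omega$ of 4.5 is unramified.
- At $x_2$, take a compact open neighborhood $\Omega\subset\mathfrak c_H(F_{x_2})$ of the class of $\gamma_H$. We require that it consist of elliptic classes and inject into $\mathfrak c_G(F_{x_2})$. Let $\phi'_{x_2}$ have orbital integral $1$ on the classes over $\Omega$, and $0$ elsewhere. Let $\phi_{x_2}$ have orbital integral $\Delta_0(a,\gamma')^{-1}$ at each $\gamma'$ matching some $a\in\Omega$, and $0$ elsewhere.

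The two functions at $x_2$ are not required to match. Put
$$\mathcal L(f)=J_G(\phi)-J_H(\phi').$$

**Lemma 5.6.** *We have*
$$\mathcal L(f)=\sum_{a\in\mathfrak c_H(\dot F)\cap\Omega}c(a)\,\bigl(f^H(a)-\mathbf{SO}_a(bf)\bigr),$$
*where, writing $T$ for the centralizer of $a$,*
$$c(a)=m(T)\,|H^1(F_{x_2},T)|\prod_{x\ne v,x_2}\mathbf{SO}_a(\phi'_x).$$

*Proof.* Consider a nonzero term of (5.1), indexed by a class $a_G$ and an element $\kappa'$. At $x_2$, the class $a_G$ comes from a unique point of $\Omega$. Fix a place of $\dot F^s$ over $x_2$. Represent $a_G$ by an element $t\in T_0(\dot F^s)$ whose $W_H$-orbit is that point, and let $\vartheta$ be the monodromy of $t$.

By 2.4 and the choice of $\phi_{x_2}$, the factor at $x_2$ vanishes unless $\kappa'\in\kappa Z(\hat G)^\sigma$. Hence $\vartheta(\Gamma)$ lies in the stabilizer of $\kappa$, in which $W_H$ is normal.

The homomorphism $\vartheta$ modulo $W_H$ is unramified everywhere. At $x_1$ and $x_2$ this holds by construction, and at all other places it follows from Lemma 2.8. Since $\mathbb P^1_{\bar k}$ is simply connected, it is a function of the degree. At $x_2$ it sends Frobenius to $\sigma_H^{\deg x_2}$, and $\deg x_2\equiv1\pmod{n_0}$. Therefore
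$$\vartheta(\tau)\in W_H\,\sigma_H^{\deg\tau}\qquad\text{for all }\tau\in\Gamma.$$
This says that the $W_H$-orbit of $t$ is a point $a\in\mathfrak c_H(\dot F)\cap\Omega$.

Conversely, each such $a$ contributes $|Z(\hat G)^\sigma|$ equal terms to (5.1). Their factor at $x_2$ is $|\mathfrak D_G(T_{F_{x_2}})|\,\Delta_{0,x_2}(a,\gamma)^{-1}$. By 2.4,
$$|Z(\hat G)^\sigma|\,|\mathfrak D_G(T_{F_{x_2}})|=|H^1(F_{x_2},T)|.$$
The product formula for $\Delta_0$ now gives
$$J_G(\phi)=\sum_{a\in\mathfrak c_H(\dot F)\cap\Omega}m(T)\,|H^1(F_{x_2},T)|\prod_{x\ne x_2}\phi_x^H(a).$$

In formula (5.1) for $H$, the factor at $x_2$ vanishes unless $\kappa'\in Z(\hat H)^{\sigma_H}$. We obtain the same expression for $J_H(\phi')$, with $\mathbf{SO}_a(\phi'_x)$ in place of $\phi^H_x(a)$. The functions match at every $x\ne v,x_2$, so subtracting gives the lemma. ∎

*Proof of Proposition 5.1.* Property (3) is immediate from Lemma 5.6.

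For $f=f_0$, the sum in that lemma has finitely many nonzero terms, because only finitely many rational classes meet a compact adelic set. The term of $\gamma_H$ is nonzero. Shrinking $\Omega$ removes all the others, which gives (1).

With $\Omega$ now fixed, $J_G(\phi)$ and $J_H(\phi')$ are traces on finite-dimensional spaces that do not depend on $f$. The algebra $Z$ acts on both spaces, on the second through $b$. Both traces vanish when $f$ lies in the common annihilator, which has finite codimension. This gives (2). ∎

## 6. Proof of the Fundamental Lemma

We prove Theorem 2.5 by induction on $\dim G$. The first two steps are the customary reductions; compare [Ha93, §9] and [Ha95, §3].

**6.1. The split center.** Suppose the maximal split central torus $A$ of $G$ is nontrivial. Multiply $\kappa$ and $\sigma_H$ by elements of $(Z(\hat G)^\sigma)^\circ$ so that they define a datum for $G/A$, with endoscopic group $H/A$. Changing $\kappa$ in this way has no effect. Changing $\sigma_H$ multiplies $\Delta_0$ and $bf$ by the same unramified character of $H(F)$.

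The transfer factor is now pulled back from $G/A$. By local constancy, we may assume that $\gamma$ stays strongly regular in $G/A$. By linearity, we may assume that each rational character of $G$ has constant absolute value on the support of $f$. It then has the same absolute value on the support of $bf$. If these absolute values differ from those at $\gamma$, both sides vanish.

Otherwise, integration along $A(F)$ leaves both orbital integrals unchanged, and it commutes with $b$. The identity follows from the theorem for $G/A$. We may therefore assume that $A=1$.

**6.2. Non-elliptic elements.** Suppose the centralizer $T$ of $\gamma_H$ has a nontrivial maximal split subtorus. A generic cocharacter of this subtorus defines parabolic subgroups of $G$ and $H$, with Levi factors $M\neq G$ and $M_H$. After conjugating $\gamma$ and $\gamma_H$, we may assume that they are standard.

Compute $\Delta_0$ with a Borel subgroup inside the parabolic subgroup, normalizing $(\kappa,\sigma_H)$ as in A.1. This pair is then a datum for $M$, with endoscopic group $M_H$. The Galois group preserves the sign of every root outside $M$, and we give these roots trivial $\chi$-data. They contribute nothing to $\lambda_T$, to $\Delta_{\rm II}$ or to $\mathbf a$. So $\Delta_0/\Delta_{\rm IV}$ is the same for $G$ and for $M$.

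By the Iwasawa decomposition,
$$\prod_{\alpha\in\Phi\setminus\Phi_M}|\alpha(\gamma)-1|^{1/2}\cdot\mathbf O_\gamma(f)=\mathbf O^M_\gamma(f_M),$$
where $f_M$ is the restriction of $f$ to $\hat M\sigma$. We also have $\mathfrak D_M(T)=\mathfrak D_G(T)$. Both statements hold for $H$ as well, and restriction commutes with $b$. Thus the identity at $\gamma_H$ follows from the theorem for $M$.

**6.3. From global to local.** It remains to treat elliptic $\gamma_H$. If such an element exists, the center of $H$ contains no nontrivial split torus.

Suppose $H$ is a torus. It is then anisotropic, so $b(Z)=\mathbb C$ and $Z=\mathbb C\,1_K+\ker b$. The theorem follows from Theorem 3.1 and Proposition 4.7(1).

Suppose $H$ is not a torus. Every $f\in\mathcal N$ matches $bf$: on elliptic elements by the definition of $\mathcal N$, and on the others by 6.2. If the theorem failed at an elliptic element, Proposition 5.1 would give a nonzero linear form on $Z$ that vanishes on $\mathcal N$ and on an ideal of finite codimension. This contradicts Theorem 4.1.

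Theorem 2.5, and with it Theorem 1.1, is proved. ∎

## Appendix A. Review on Transfer Factors

We recall what we use from [LS87]. That paper is written in characteristic zero. The constructions and properties below involve only root data and class field theory, and they serve in the same way to define $\Delta_0$ in [Wa24].

**A.1.** Let $\gamma_H$ match $\gamma$, with common centralizer $T$. Choose a Borel subgroup $B\supset T$ of $G$ over $F^s$, and give $H$ the induced positive roots. Conjugating $(\kappa,\sigma_H)$ by $N(\hat T)$ changes neither $\Delta_0$ nor $b$. We may thus assume that the two resulting identifications of $\hat T$ with the dual of $T$ agree.

Let $F_\alpha$ and $F_{\pm\alpha}$ be the fields of definition of $\alpha$ and of $\{\pm\alpha\}$. Let $\mathcal W_\alpha\subset\mathcal W_{\pm\alpha}\subset\mathcal W$ be the Weil groups of these fields and of $F$.

An *$a$-datum* is a Galois-equivariant family $a_\alpha\in F_\alpha^\times$ with $a_{-\alpha}=-a_\alpha$. A *$\chi$-datum* is a Galois-equivariant family of characters $\chi_\alpha$ of $F_\alpha^\times$ with $\chi_{-\alpha}=\chi_\alpha^{-1}$. When $F_\alpha\ne F_{\pm\alpha}$, one requires $\chi_\alpha$ to extend the quadratic character of this extension.

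Choose $g_0\in G^{\rm sc}(F^s)$ carrying $(B_0,T_0)$ to $(B,T)$. Let $\omega_\tau\in W$ be the class of $g_0^{-1}\tau(g_0)$, and let $n$ be the Tits section. Then
$$\lambda_T(\tau)=\prod_{\alpha>0,\ \tau^{-1}\alpha<0}\alpha^\vee(a_\alpha)\cdot g_0\,n(\omega_\tau)\,\tau(g_0)^{-1}\tag{A.1}$$
is a cocycle with values in $T^{\rm sc}$.

**A.2.** A *gauge* is an odd function from a set of roots to $\{\pm1\}$. Let $\mathsf p$ be the gauge defined by $B$.

In each orbit of $\Gamma\times\{\pm1\}$ on $\Phi\setminus\Phi_H$, choose a root $\beta$ and representatives $w_i$ of $\mathcal W_{\pm\beta}\backslash\mathcal W$. Define a gauge $\mathsf p_0$ by $\mathsf p_0(w_i^{-1}\beta)=1$.

For $w\in\mathcal W_\beta$, put $\mathsf v(w)=w$. For the other $w\in\mathcal W_{\pm\beta}$, put $\mathsf v(w)=ww_*^{-1}$, where $w_*$ is a fixed element of $\mathcal W_{\pm\beta}\setminus\mathcal W_\beta$. Viewing roots as cocharacters of $\hat T$, set
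$$r(w)=s_{\mathsf p/\mathsf p_0}(w)\prod_\beta\prod_i(w_i^{-1}\beta)\bigl(\chi_\beta(\mathsf v(w_iww_j^{-1}))\bigr),$$
where $j$ is determined by $w_iw\in\mathcal W_{\pm\beta}w_j$.

The factor $s_{\mathsf p/\mathsf p_0}(w)$ is the product of the elements $\beta(-1)$ over a certain subset of $\Phi\setminus\Phi_H$ [LS87, 2.4]. Whether $\beta$ belongs to this subset depends only on the values of the two gauges at $\beta$ and at $w^{-1}\beta$. The subset is empty if $w$ preserves both gauges.

Let $\hat n_G(w)\in{}^LG$ and $\hat n_H(w)\in\xi({}^LH)$ be the Tits lifts of the action of $w$ on $\hat T$. Then
$$\mathbf a(w)=\hat n_H(w)\,\hat n_G(w)^{-1}\,r(w)^{-1}\tag{A.2}$$
is a cocycle of $\mathcal W$ with values in $\hat T$. It defines a character $\langle\mathbf a,\cdot\rangle$ of $T(F)$.

**A.3.** The transfer factor is $\Delta_0=\Delta_{\rm I}\Delta_{\rm II}\Delta_{{\rm III}_2}\Delta_{\rm IV}$, where
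$$\Delta_{\rm I}=\langle\lambda_T,\kappa\rangle,\qquad\Delta_{\rm II}=\prod_{\alpha\in(\Phi\setminus\Phi_H)/\Gamma}\chi_\alpha\Bigl(\frac{\alpha(\gamma)-1}{a_\alpha}\Bigr),$$
$$\Delta_{{\rm III}_2}=\langle\mathbf a,\gamma\rangle,\qquad\Delta_{\rm IV}=\prod_{\alpha\in\Phi\setminus\Phi_H}|\alpha(\gamma)-1|^{1/2}.$$
It has the following properties.

1. It is locally constant and independent of $B$, the $a$-data and the $\chi$-data. For $\gamma'$ stably conjugate to $\gamma$, we have $\Delta_0(\gamma_H,\gamma')=\Delta_0(\gamma_H,\gamma)\langle\operatorname{inv}(\gamma,\gamma'),\kappa\rangle^{-1}$ [LS87, §3].
2. Since $T$ is tame, the $\chi$-data can be chosen tame. The cocycle (A.2) is then trivial on wild inertia, so $\langle\mathbf a,u\rangle=1$ for topologically unipotent $u$.
3. If $T$ is defined over $\dot F$, all data can be chosen globally, with the $\chi_\alpha$ idele class characters. The classes $\lambda_T$ and $\mathbf a$ are then global, and they localize to the local classes. So $\langle\lambda_T,\kappa\rangle$ has product $1$ over all places. The same holds for $\langle\mathbf a,t\rangle$ with $t\in T(\dot F)$, and for the $\chi$-factors evaluated at global elements. In particular, $\prod_x\Delta_{0,x}(\gamma_H,\gamma)=1$ for rational $\gamma_H$ and $\gamma$ [LS87, 6.4].
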